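\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\tw}{\mathsf{tw}}
\newcommand{\ltw}{\mathsf{ltw}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\FED}{\textsc{$\F$-subgraph-free Edge Deletion}}

\title{A simple algorithm for \FED{} on graphs having a product structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a finite family of graphs.
An, Im, Kim, and Lee showed how to decide, in fixed-parameter linear time, whether $k$ edge deletions can destroy all copies of members of $\F$ in a graph that comes with a product structure.
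We give a short and self-contained proof of their theorem.
It uses no dynamic programming and computes no tree-decomposition: the algorithm merges clusters of vertices greedily and then backtracks.
Disconnected members of $\F$, the main difficulty in the original proof, are handled by a one-sentence exchange argument.

The resulting time bound is smaller than the original one.
Moreover, the product structure appears only in the analysis, so it need not be given.
\end{abstract}

\section{Introduction}

Many graph modification problems ask for a few edges whose removal destroys all forbidden patterns in a graph.
For a finite family $\F$ of patterns, which may be disconnected, the problem reads as follows.

\medskip
\noindent
\fbox{\parbox{0.97\textwidth}{
\FED\\
\textbf{Input:} A graph $G$ and an integer $k\geq 0$\\
\textbf{Task:} Decide whether at most $k$ edges can be removed from $G$ so that no copy of a member of $\F$ remains as a subgraph
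}}
\medskip

Already for $k=0$ this is as hard as finding cliques, so it is natural to restrict $G$.
Enright and Meeks~\cite{EM} solved the problem in linear time on graphs of bounded tree-width.
An, Im, Kim, and Lee extended this to subgraphs of a strong product $H\boxtimes P$, where $H$ has bounded tree-width and $P$ is a path.
All planar graphs have such a \emph{product structure}~\cite{DJMMUW}.

\begin{theorem}[{\cite[Theorem~1.5]{AIKL}}]\label{thm:product}
Let every member of $\F$ have at most $r$ vertices.
Suppose that an $n$-vertex graph $G$ is given with an embedding as a subgraph of $H\boxtimes P$, where $\tw(H)\leq w$, the graph $P$ is a path, and $H$ and $P$ have at most $n$ vertices each.
Then \FED{} can be solved on $G$ in time $2^{O(\abs{\F}^2kr^3w)^r}\cdot n$.
\end{theorem}

The proof in~\cite{AIKL} cuts the product into blocks of layers.
It rewrites $\F$ by discarding components that occur in many blocks, deletes irrelevant layers, and bounds the tree-width of what is left.
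It then calls the dynamic program of~\cite{EM}, which in turn needs a linear-time algorithm for finding tree-decompositions, such as~\cite{Bodlaender}.
Each application also needs an algorithm that finds the embedding.
The purpose of this paper is to prove Theorem~\ref{thm:product} without any of these steps.

\subsection{Product structure and layered tree-width}

All we use about a subgraph of $H\boxtimes P$ is that its \emph{layered tree-width} is at most $\tw(H)+1$, which is immediate from the definitions (see Section~\ref{sec:prelim}).
Thus we prove the following stronger statement.

\begin{theorem}\label{thm:main}
Let every member of $\F$ have at most $r$ vertices.
Given only $\F$, $k$, and an $n$-vertex graph of layered tree-width at most $w$, one can solve \FED{} in time
\[
\abs{\F}\cdot r^{2k}\cdot(9w)^{O(r2^r)}\cdot n .
\]
\end{theorem}

Here is the idea.
It suffices to find one copy of a pattern $F$, since we can then branch on its edges.
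We grow a cluster around each vertex by letting clusters absorb their neighbors along a minimum-degree ordering.
The clusters have bounded overlap, and every small connected set lies in the cluster of one of \emph{its own} vertices.
So if $F$ is connected, we may pin a vertex of $F$ to a vertex $u$ and look for the rest of $F$ inside the cluster of $u$.
If $F$ is disconnected, we take any copy of one component.
If $F$ occurs at all, then some copy of $F$ meets this one, so again we can pin a vertex and recurse.

The applications in~\cite[Theorems~1.2 and~1.3]{AIKL} follow as well.
For bounded genus we save a factor of $\log n$, and for disk graphs we need no geometric representation.

\begin{corollary}\label{cor:classes}
Let every member of $\F$ have at most $r$ vertices.
Then \FED{} can be solved on $n$-vertex graphs in time $\abs{\F}\cdot r^{2k}\cdot b^{O(r2^r)}\cdot n$, where
\begin{enumerate}[label=(\roman*),itemsep=0pt]
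\item $b=2$ for planar graphs,
\item $b=g+2$ for graphs of genus at most $g$, and
\item $b=\rho+2$ for disk graphs of local radius at most $\rho$.
\end{enumerate}
\end{corollary}

\subsection{Related works}

\subparagraph{Branching and subgraph isomorphism.}
Branching on a forbidden subgraph is standard~\cite{Cai}, and it can be combined with any algorithm that finds subgraphs.
Eppstein~\cite{Eppstein} finds a fixed pattern in a planar graph in linear time, using Baker's layering technique~\cite{Baker}.
That approach adapts to a given product structure, but it still has to compute tree-decompositions and run a dynamic program on them.
Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO} treat all classes of bounded expansion, by passing from transitive fraternal augmentations to low tree-depth colorings and then to Eppstein's dynamic program.
Reidl and Sullivan~\cite{RS} avoid the colorings by an inclusion--exclusion over ordered patterns, and rely on a separate algorithm for a good vertex ordering.

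Bounded layered tree-width implies bounded expansion~\cite{DMW}, so the linear dependence on $n$ in Theorem~\ref{thm:main} can also be deduced from these results.
Better dependence on $r$ is known too; see~\cite{Dorn} for planar graphs and~\cite{LPSXZ25} for more general classes.
Our contribution is a proof that needs none of this machinery.

\subparagraph{Sources of the ideas.}
Lemma~\ref{lem:touch} is a variant of two observations of Dujmovi\'c, Morin, and Wood~\cite[Lemmas~8 and~9]{DMW}.
The merging step in Lemma~\ref{lem:clusters} is modeled on the augmentations of~\cite{NO}.
Its clusters play the role of those that Grohe, Kreutzer, and Siebertz~\cite{GKS} build from the weak coloring numbers of Kierstead and Yang~\cite{KY}.
The scheme of restricting to a cluster, deleting a vertex, and recording its neighborhood also comes from~\cite{GKS}; here the recursion ends simply because the pattern shrinks.
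The exchange argument for disconnected patterns is in the spirit of greedy localization (see~\cite{DFRS}).
We invoke no result of these papers in proving Theorems~\ref{thm:product} and~\ref{thm:main}.

\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:algorithm} contains the entire proof of Theorems~\ref{thm:product} and~\ref{thm:main}.
Section~\ref{sec:classes} derives Corollary~\ref{cor:classes}, and Section~\ref{sec:concluding} closes with a question.

\subsection*{Model of computation}
Our algorithms are deterministic and run on a word RAM, with graphs given by adjacency lists.
As usual, a parameter equal to $0$ is read as $1$ in time bounds.

\section{Preliminaries}\label{sec:prelim}

\subparagraph{Basic graph notions.}
Graphs are finite and simple, and $\size{G}=\abs{V(G)}+\abs{E(G)}$ is the \emph{size} of $G$.
We write $N_G(u)$ for the neighborhood of $u$, and $G\setminus u$ and $G-e$ for the results of deleting a vertex $u$ and an edge $e$.
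A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph.
Two vertex sets \emph{touch} if they intersect or some edge joins them.
In particular, a connected set touches itself.

\subparagraph{Tree-decompositions and layerings.}
A \emph{tree-decomposition} of $G$ consists of a tree $T$ and \emph{bags} $B_t\subseteq V(G)$ for $t\in V(T)$, such that the ends of each edge share a bag, and the nodes whose bags contain any given vertex form a nonempty subtree.
The \emph{tree-width} $\tw(G)$ is the least possible size of a largest bag, minus one.
For $X\subseteq V(G)$, let $T_X$ be the set of nodes whose bags meet $X$.
The definition gives the following at once.
\begin{enumerate}[label=($\star$)]
\item If $X$ and $Y$ touch, then $T_X$ and $T_Y$ intersect. If $X$ is connected, then $T_X$ forms a subtree.
\end{enumerate}
A \emph{layering} partitions $V(G)$ into \emph{layers} $V_i$ ($i\in\mathbb{Z}$), possibly empty, so that each edge lies within a layer or between consecutive layers.
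The \emph{layered tree-width} $\ltw(G)$ is the least $w$ for which $G$ has a tree-decomposition and a layering such that each bag has at most $w$ vertices in each layer~\cite{DMW}.
It does not increase when passing to a subgraph.

\subparagraph{Strong products.}
The graph $H\boxtimes P$ has vertex set $V(H)\times V(P)$, and two distinct vertices are adjacent when they are equal or adjacent in each coordinate.
If $P$ is a path and $G\subseteq H\boxtimes P$, then
\begin{equation}\label{eq:ltw}
\ltw(G)\leq\tw(H)+1 .
\end{equation}
Indeed, layer $G$ by the second coordinate, and replace each bag $B$ of an optimal tree-decomposition of $H$ by $(B\times V(P))\cap V(G)$.

\section{Solving \texorpdfstring{$\F$}{F}-subgraph-free edge deletion by merging clusters}\label{sec:algorithm}

Throughout this section, $r$ and $w$ are positive integers, $G$ is any graph with $\ltw(G)\leq w$, and
\[
c=(9w)^{2^r}.
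\]
Note that $r\leq c$.
For the analysis only, fix a tree-decomposition and a layering witnessing $\ltw(G)\leq w$.

An \emph{$(s,p)$-family} is a family of connected sets in $G$, counted with multiplicity, such that each member lies within $s$ consecutive layers and each vertex lies in at most $p$ members.

\begin{lemma}\label{lem:touch}
In a nonempty $(s,p)$-family, some member touches at most $3spw$ members.
\end{lemma}
\begin{proof}
Root $T$, and choose a member $X$ for which the top node $t$ of the subtree $T_X$ is deepest.
Let $Y$ be a member touching $X$.
By ($\star$), the subtree $T_Y$ meets $T_X$, and its top is no deeper than $t$.
Hence $t\in T_Y$, that is, $Y$ meets $B_t$.
Moreover, $Y$ lies within the $s$ layers containing $X$ and the $s$ layers on either side.
These $3s$ layers contain at most $3sw$ vertices of $B_t$, and each of them lies in at most $p$ members.
\end{proof}

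\begin{lemma}\label{lem:clusters}
Given $G$ and $r$, one can compute in time $c^{O(1)}\size{G}$ a vertex set $C_u\ni u$ for each $u\in V(G)$, called its \emph{cluster}, so that
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item each vertex lies in $C_u$ for at most $c$ vertices $u$, and
\item each connected set $X$ with $\abs{X}\leq r$ is contained in $C_u$ for some $u\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $C_u=\{u\}$ for all $u$, and perform the following round $r$ times.
\begin{quote}
Order the clusters by repeatedly removing one that touches the fewest remaining clusters.
Then simultaneously replace every cluster by its union with all earlier clusters that touch it.
\end{quote}

For (i), suppose that a round begins with an $(s,p)$-family.
Lemma~\ref{lem:touch} applies to the remaining clusters at every step of the ordering, so each old cluster is used in at most $3spw$ of the unions, including its own.
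Each union is connected and lies within $3s$ consecutive layers.
Hence the round ends with a $(3s,3sp^2w)$-family.
This squares the quantity $9spw$, which is initially $9w$.
After $r$ rounds we therefore have $p\leq c$.

For (ii), say that a set $Y\subseteq X$ \emph{covers} $X$ if $X\subseteq\bigcup_{u\in Y}C_u$.
Initially $X$ covers itself.
Suppose that $Y$ covers $X$ at the start of a round and $\abs{Y}\geq2$, and let $C_v$ be the earliest of the clusters indexed by $Y$.
All these clusters meet the connected set $X$, so $C_v$ touches another one of them, which absorbs it.
Thus $Y\setminus\{v\}$ covers $X$ after the round.
Since clusters never shrink, a single vertex of $X$ covers $X$ at the end.

To implement a round, store at each vertex the indices of the clusters containing it.
Pairing these indices at each vertex and across each edge yields all touching pairs in time $O(c^2\size{G})$, and bucket sort removes repetitions.
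The ordering is then found in linear time by keeping the clusters in buckets according to their current degree, as in~\cite{MB}.
Updating the indices takes time $c^{O(1)}$ per vertex.
\end{proof}

We now search for a pattern $F$.
To make the recursion work, we give each $x\in V(F)$ a list $L(x)\subseteq V(G)$.
An \emph{$L$-copy} of $F$ is an injection $\phi\colon V(F)\to V(G)$ that maps edges to edges and satisfies $\phi(x)\in L(x)$ for all $x$.

\begin{lemma}\label{lem:find}
Given $G$, a graph $F$ on at most $r$ vertices, and lists $L$, one can find an $L$-copy of $F$ in $G$, or report that there is none, in time $c^{O(r)}\size{G}$.
\end{lemma}
\begin{proof}
We recurse on $\abs{V(F)}$.
The task is trivial if $\abs{V(F)}\leq1$ or $G$ has no vertices.
Otherwise, we choose a set $U\subseteq V(G)$, and for each $u\in U$ a subgraph $G_u$ containing $u$, with the following property.
\begin{enumerate}[label=($\dagger$)]
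\item If $F$ has an $L$-copy, then for some $u\in U$ it has an $L$-copy that lies in $G_u$ and uses $u$.
\end{enumerate}

If $F$ is connected, take $U=V(G)$ and $G_u=G[C_u]$, with the clusters of Lemma~\ref{lem:clusters}.
Then ($\dagger$) follows from part~(ii) of that lemma.

If $F$ is disconnected, recursively find an $L$-copy $\psi$ of one component $K$; if there is none, then $F$ has none.
Take $U=\psi(V(K))$ and $G_u=G$.
Then ($\dagger$) holds, because an $L$-copy of $F$ that avoids $U$ remains an $L$-copy when we redefine it to equal $\psi$ on $K$.

In both cases, try every $u\in U$ and every $x\in V(F)$ with $u\in L(x)$.
Recursively look for an $L'$-copy of $F\setminus x$ in $G_u\setminus u$, where
\[
L'(y)=
\begin{cases}
L(y)\cap N_{G_u}(u) & \text{if } xy\in E(F),\\
L(y)\cap V(G_u\setminus u) & \text{otherwise.}
\end{cases}
\]
Extended by $x\mapsto u$, these are exactly the $L$-copies of $F$ in $G_u$ that send $x$ to $u$.
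So by ($\dagger$), some call succeeds if and only if $F$ has an $L$-copy.

It remains to bound the time.
In both cases, each vertex and each edge of $G$ lies in at most $c$ of the graphs $G_u$.
Hence the graphs passed to the immediate recursive calls have total size at most $(rc+1)\size{G}$.
They are subgraphs of $G$, so they have layered tree-width at most $w$.
We can build them and their lists in time $c^{O(1)}\size{G}$, by numbering the vertices of each $G_u$ afresh and sending each edge to those $G_u$ that contain both of its ends.
The pattern shrinks in every call, so the total time is at most $\sum_{i=0}^{r-1}(rc+1)^i\cdot c^{O(1)}\size{G}=c^{O(r)}\size{G}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use a bounded search tree.

\subparagraph{Algorithm.}
Apply Lemma~\ref{lem:find} to each $F\in\F$, with all lists equal to $V(G)$.
If no copy is found, answer \textsc{Yes}.
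Otherwise fix one copy, and answer \textsc{Yes} exactly when $k\geq1$ and the recursive call on $(G-e,k-1)$ answers \textsc{Yes} for some edge $e$ of this copy.

\subparagraph{Time complexity.}
There are at most $\sum_{i=0}^k\binom r2^i\leq r^{2k}$ calls, and each takes time $\abs{\F}\cdot c^{O(r)}\size{G}$.
By Lemma~\ref{lem:touch} applied to singletons, every nonempty subgraph of $G$ has a vertex of degree less than $3w$.
So $\size{G}\leq3wn$, and the stated bound follows.

\subparagraph{Correctness.}
Every solution contains an edge of the fixed copy, and we try all such edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
By~\eqref{eq:ltw}, we may apply Theorem~\ref{thm:main} with $w+1$ in place of $w$.
The logarithm of the factor multiplying $n$ is $O(\abs{\F}+kr+4^rw)$.
This is $O\bigl((\abs{\F}^2kr^3w)^r\bigr)$, as $4^r\leq4r^{3r}$.
\end{proof}

\subparagraph{Remark.}
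In Lemma~\ref{lem:clusters}, already $2\lfloor\log_2r\rfloor$ rounds suffice.
One may therefore take $c=(9w)^{r^2}$, which gives the single-exponential bound $\abs{\F}\cdot r^{2k}\cdot(9w)^{O(r^3)}\cdot n$ in Theorem~\ref{thm:main}.
To see this, let $Y$ cover $X$, with $\abs{Y}\geq2$.
Touching of clusters defines a connected graph on $Y$.
A minimal spanning subgraph without isolated vertices splits it into at most $\abs{Y}/2$ stars.
Consider one such star, with center $z$.
After one round, the clusters of $z$ and of the leaves that came later than $z$ together contain all old clusters of the star.
They all contain $z$, so in the next round the last of them absorbs the others.
Thus after two rounds $X$ is covered by a set of at most $\abs{Y}/2$ vertices.

\section{Surfaces and disk graphs of bounded local radius}\label{sec:classes}

To obtain Corollary~\ref{cor:classes} we only have to bound layered tree-width, and the bounds need not be algorithmic.

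\begin{theorem}[{\cite[Theorem~12]{DMW}}]\label{thm:genus}
If $G$ has Euler genus $\gamma$, then $\ltw(G)\leq2\gamma+3$.
\end{theorem}

A \emph{disk graph} is the intersection graph of a finite family $\D$ of disks in the plane.
Following~\cite{AIKL}, we assume that the disks are distinct and that no point is on three boundary circles.
The circles cut the plane into \emph{faces}.
Joining two faces whenever they share an arc gives a planar graph $A_\D$.
For $D\in\D$, let $S_D$ be the set of faces inside $D$.
A disk graph has \emph{local radius} at most $\rho$ if $\D$ can be chosen so that every $S_D$ induces a subgraph of $A_\D$ of radius at most $\rho$.

The next proof combines the ply bound of~\cite{LPSXZ23}, as argued in~\cite{AIKL}, with the method of~\cite[Lemma~9]{DMW}.
We include both arguments.

\begin{lemma}\label{lem:disk}
If $G$ is a disk graph of local radius at most $\rho$, then $\ltw(G)\leq24(\rho+1)^2$.
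\end{lemma}
\begin{proof}
Suppose that a face $\sigma$ lies in $p\geq1$ disks.
One of them, say $D$, contributes an arc to the boundary of their union, so some face $\sigma'\in S_D$ lies in none of the other $p-1$.
There is a path of length at most $2\rho$ from $\sigma$ to $\sigma'$, and each of its edges crosses just one circle.
Hence $p\leq2\rho+1$.

Intersecting disks $D$ and $D'$ share a face unless they are externally tangent.
For each such tangency, add a vertex at the point of contact, join it to the face of $D$ and the face of $D'$ at that point, and put it into $S_D$ and $S_{D'}$.
The resulting graph $A$ is planar.
With $d=\rho+1$, each $S_D$ now has radius at most $d$, each vertex of $A$ lies in at most $2d$ of these sets, and intersecting disks have intersecting sets.

By Theorem~\ref{thm:genus}, we can take a tree-decomposition and a layering witnessing $\ltw(A)\leq3$.
Replace each bag by the set of disks $D$ for which $S_D$ meets it.
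By ($\star$), this gives a tree-decomposition of $G$.
Choose a center of each $S_D$, and put $D$ in layer $\lfloor i/(2d)\rfloor$ if that center is in layer $i$.
This is a layering of $G$, since the centers of intersecting sets are at distance at most $2d$.
The sets $S_D$ of the disks in one new layer lie within $4d$ old layers.
So each new bag has at most $4d\cdot3\cdot2d=24d^2$ disks in each new layer.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
A graph of genus at most $g$ has Euler genus at most $2g$.
By Theorem~\ref{thm:genus} and Lemma~\ref{lem:disk}, we may apply Theorem~\ref{thm:main} with $w=3$, $w=4g+3$, and $w=24(\rho+1)^2$, respectively.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Our algorithm is correct on every graph and does not need to know $w$; only its running time depends on the structure of the input.
In particular, it gives a direct positive answer to~\cite[Question~2]{AIKL}, which asks whether the embedding can be left out of the input.
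Branching on the vertices of a copy instead of its edges solves the vertex deletion problem in the same way, with at most $(r+1)^k$ calls.

An, Im, Kim, and Lee remark that their strategy also handles forbidden \emph{induced} subgraphs.
That variant is not part of Theorem~\ref{thm:product}, and our exchange argument does not cover it, since the new copy of a component may have neighbors in the rest of the pattern.

\begin{question}
Does the analog of Lemma~\ref{lem:find} for induced copies have an equally short proof?
\end{question}

\begin{thebibliography}{99}\small

\bibitem{AIKL}
S.~An, S.~Im, S.~Kim, and M.~Lee.
An efficient algorithm for $\F$-subgraph-free edge deletion on graphs having a product structure.
arXiv:2510.14674, 2025.

\bibitem{Baker}
B.~S. Baker.
Approximation algorithms for NP-complete problems on planar graphs.
\emph{J. ACM}, 41(1):153--180, 1994.

\bibitem{Bodlaender}
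H.~L. Bodlaender.
A linear-time algorithm for finding tree-decompositions of small treewidth.
\emph{SIAM J. Comput.}, 25(6):1305--1317, 1996.

\bibitem{Cai}
L.~Cai.
Fixed-parameter tractability of graph modification problems for hereditary properties.
\emph{Inform. Process. Lett.}, 58(4):171--176, 1996.

\bibitem{DFRS}
F.~Dehne, M.~Fellows, F.~Rosamond, and P.~Shaw.
Greedy localization, iterative compression, and modeled crown reductions: new FPT techniques, an improved algorithm for set splitting, and a novel $2k$ kernelization for vertex cover.
In \emph{IWPEC 2004}, pages 271--280.

\bibitem{Dorn}
F.~Dorn.
Planar subgraph isomorphism revisited.
In \emph{STACS 2010}, pages 263--274.

\bibitem{DJMMUW}
V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt, and D.~R. Wood.
Planar graphs have bounded queue-number.
\emph{J. ACM}, 67(4), Article 22, 2020.

\bibitem{DMW}
V.~Dujmovi\'c, P.~Morin, and D.~R. Wood.
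Layered separators in minor-closed graph classes with applications.
\emph{J. Combin. Theory Ser. B}, 127:111--147, 2017. Numbering as in arXiv:1306.1595.

\bibitem{EM}
J.~Enright and K.~Meeks.
Deleting edges to restrict the size of an epidemic: a new application for treewidth.
\emph{Algorithmica}, 80(6):1857--1889, 2018.

\bibitem{Eppstein}
D.~Eppstein.
Subgraph isomorphism in planar graphs and related problems.
\emph{J. Graph Algorithms Appl.}, 3(3):1--27, 1999.

\bibitem{GKS}
M.~Grohe, S.~Kreutzer, and S.~Siebertz.
Deciding first-order properties of nowhere dense graphs.
\emph{J. ACM}, 64(3), Article 17, 2017.

\bibitem{KY}
H.~A. Kierstead and D.~Yang.
Orderings on graphs and game coloring number.
\emph{Order}, 20:255--264, 2003.

\bibitem{LPSXZ23}
D.~Lokshtanov, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi.
A framework for approximation schemes on disk graphs.
In \emph{SODA 2023}.

\bibitem{LPSXZ25}
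D.~Lokshtanov, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi.
Efficiently finding and counting patterns with distance constraints in sparse graphs.
In \emph{STOC 2025}.

\bibitem{MB}
D.~W. Matula and L.~L. Beck.
Smallest-last ordering and clustering and graph coloring algorithms.
\emph{J. ACM}, 30(3):417--427, 1983.

\bibitem{NO}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez.
Grad and classes with bounded expansion II. Algorithmic aspects.
\emph{European J. Combin.}, 29(3):777--791, 2008.

\bibitem{RS}
F.~Reidl and B.~D. Sullivan.
A color-avoiding approach to subgraph counting in bounded expansion classes.
\emph{Algorithmica}, 85(8):2318--2347, 2023.

\end{thebibliography}

\end{document}
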